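\documentclass[reprint,nofootinbib,amsmath,amssymb,aps,pra]{revtex4-1}
\usepackage{bm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Exact heat statistics of slow quenches in strong long-range quantum magnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A magnet that is driven slowly through its quantum critical point ends up heated. We determine the probability distribution of this heat for the transverse-field Ising model with couplings decaying as $r^{-\alpha}$, in any dimension $d$ and for every $0\le\alpha<d$. When the number of spins $N$ grows at fixed $\Lambda=N\delta$, with $\delta$ the quench rate, the heat is quantized in units of the final collective frequency, and the number of quanta follows an Euler distribution that depends on $\Lambda$ alone. This establishes the conjecture that such ramps behave as in the Lipkin-Meshkov-Glick model. It also corrects their harmonic description: the mean of the distribution does not saturate, but grows as $\Lambda\ln\Lambda$. The proof rests on a normal form that separates the soft mode from the spin waves for times of order $N$, even when the number of virtual spin waves diverges.
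\end{abstract}

\maketitle

How much energy a many-body system absorbs when it is steered across a phase transition is a basic question of nonequilibrium physics, and a practical one for quantum annealing. For local interactions the Kibble-Zurek (KZ) argument answers it in terms of equilibrium exponents \cite{kz,dziarmaga}, and in free-fermion chains even the full statistics of the excitations is known \cite{delcampo}. The situation is less clear for interactions that decay as $r^{-\alpha}$ with $\alpha$ below the spatial dimension $d$. Such strong long-range systems have no correlation length on which the KZ argument could be built \cite{rmp,physrep}.

Work on this regime has concentrated on $\alpha=0$, the Lipkin-Meshkov-Glick (LMG) model \cite{lmg}, where the dynamics is that of one collective spin. Following numerical studies \cite{caneva,acevedo}, Defenu, Enss, Kastner, and Morigi \cite{dekm} described its quantum fluctuations by a harmonic oscillator whose frequency is the finite-size gap. For a ramp across the transition at rate $\delta$ they obtained an excitation number that depends only on $\Lambda=N\delta$, rises as $\Lambda^2$, and saturates near $0.35$. They conjectured that their conclusions extend to all $\alpha<1$ in one dimension. The same oscillator, which is closely related to the model of Ref.~\cite{bfg}, later gave the plateau in closed form \cite{cycles} and a rate-independent negative binomial distribution of the excitations \cite{gherardini}.

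A second line of work keeps the nonlinearity and treats the collective motion classically. It leads to the second Painlev\'e equation and to a residual energy per spin that is linear in $\delta$ up to a logarithm \cite{itin,xie}. Exact quantum probabilities, including an Euler distribution, are known for the driven Tavis-Cummings model \cite{sinitsynli,sun,integrable} and its bosonic version \cite{malla}. Sadhasivam \emph{et al.}\ \cite{sadhasivam} transferred their semiclassical limit to other single-mode models by rescaling. To our knowledge, there is no controlled treatment of the crossing for $\alpha>0$, where the total spin is not conserved and the collective mode interacts with $N-1$ spin waves.

In this Letter we solve the many-body problem for all $\alpha<d$ and all $\Lambda$. We prove that the heat statistics does not depend on $\alpha$ as $N\to\infty$, and we obtain it in closed form.

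We consider $N$ spins $1/2$ on a periodic cubic lattice,
\begin{equation}
\label{H}
H(h)=-\frac12\sum_{i\ne j}J_{ij}\sigma_i^x\sigma_j^x-h\sum_i\sigma_i^z ,
\end{equation}
where $J_{ij}\propto|i-j|^{-\alpha}$, $J_{ii}=0$, and $\sum_jJ_{ij}=1$. Let $\lambda_{\bm k}$ be the eigenvalues of $J$, with $\lambda_{\bm 0}=1$. Besides symmetry, positivity, and translation invariance, we use only that
\begin{equation}
\label{J}
\lambda_{\bm k\neq\bm 0}\le1-\gamma,\qquad \frac1N\sum_j(NJ_{ij})^p\le C
\end{equation}
with $0<\gamma<1$, $p>1$, and $C$ independent of $N$. For the power law the first bound follows from $J_{ij}\ge c/N$, and the second holds whenever $p\alpha<d$. The transition lies at $h=1$ for $N\to\infty$. The collective frequency is $\Delta=2\sqrt{h(h-1)}$ above it and $\Delta=2\sqrt{1-h^2}$ below it.

The field $h=1-\delta t$, with $\delta=\Lambda/N$, runs from any fixed $h_i>1$ to any fixed $h_f\in(0,1)$, and the system starts in its ground state. The heat $Q$ is the outcome of a measurement of $H(h_f)$, counted from the ground-state energy. Our main result is that, for every $\Lambda>0$ and $0<\epsilon<1/2$,
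\begin{equation}
\label{main}
\lim_{N\to\infty}\mathrm{Prob}\left(\left|\frac{Q}{\Delta(h_f)}-n\right|<\epsilon\right)=P_n
\end{equation}
for $n=0,1,2,\dots$, where
\begin{equation}
\label{euler}
P_n=(q;q^2)_\infty\,\frac{q^{n}}{(q^2;q^2)_n},\qquad q=e^{-2\pi/\Lambda},
\end{equation}
and $(z;y)_n=\prod_{k=0}^{n-1}(1-zy^k)$. The probabilities contain neither $\alpha$ nor $d$ nor the end points of the ramp.

Euler's identity gives $\sum_nP_nz^n=(q;q^2)_\infty/(zq;q^2)_\infty$. The $P_n$ therefore add up to one, and their mean is
\begin{equation}
\label{mean}
n_{\rm exc}(\Lambda)=\sum_{k=0}^\infty\frac{1}{e^{2\pi(2k+1)/\Lambda}-1}.
\end{equation}
There are two limiting regimes. (i) For $\Lambda\ll1$ one has $n_{\rm exc}\simeq e^{-2\pi/\Lambda}$, with no term of order $\Lambda^2$. (ii) For $\Lambda\gg1$ the standard asymptotics of Lambert series and $q$-products give
\begin{equation}
\label{large}
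n_{\rm exc}\simeq\frac{\Lambda}{4\pi}\Big(\ln\frac\Lambda\pi+\gamma_E\Big),\qquad
P_0\simeq\sqrt2\,e^{-\pi\Lambda/24},
\end{equation}
where $\gamma_E$ is Euler's constant. The first expression has the semiclassical form found in Ref.~\cite{itin}. Since $Q\ge0$, Eq.~\eqref{main} implies $\liminf_{N}\langle Q\rangle\ge\Delta(h_f)\,n_{\rm exc}(\Lambda)$. The heat of the spin model thus has no plateau in $\Lambda$, even for $\alpha=0$. Odd $n$ are also populated, whereas the harmonic theory allows only even ones.

We now outline the proof, which is given in the appendices. For $\alpha<d$ the spin waves with $\bm k\ne\bm 0$ remain gapped at the transition \cite{discrete}, but they cannot simply be dropped. Spin-wave theory puts about $\sum_{\bm k\neq\bm 0}\lambda_{\bm k}^2$ of them into the ground state, which is of order $N^{2\alpha/d-1}$ for $\alpha>d/2$. Moreover, the ramp lasts a time of order $N$, so the Schr\"odinger equation has to be solved with an average error well below $1/N$.

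The first step overcomes this difficulty. We add an uncoupled oscillator $b$ and exchange it, by a unitary transformation, with the uniform spin mode. The soft mode then resides in $b$, while all spin modes are gapped. Further transformations remove, order by order, the terms that create spin waves from the vacuum. Each order gains a power of $N$ because of Eq.~\eqref{J}, so a finite number of steps suffices for any $\alpha<d$ (Apps.~\ref{A} and \ref{B}). Dressings of this type are known for gapped systems with local interactions \cite{drs,bdf}. Here they must pass through a critical point, and a norm on the interaction kernels replaces locality.

The second step treats the remaining one-body problem (App.~\ref{C}). Its critical field $h_c=1+o(1)$ depends on $\alpha$ and $N$, but its value is not needed. With $h=h_c-N^{-2/3}u$ and magnetization $N^{-1/3}x$, the dynamics converges to
\begin{equation}
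\label{quartic}
i\Lambda\,\partial_uf=K(u)f,\qquad K(u)=-2\partial_x^2-\frac u2x^2+\frac18x^4 .
\end{equation}
Outside the window $|u|\le u_0$, the populations of the oscillator levels in each well are conserved up to $O(u_0^{-3/4})$. In App.~\ref{D} we show that the lowest dressed level is the true ground state at $h_i$ and has the true ground-state energy at $h_f$. We obtain approximate eigenvectors $\Psi_n^\pm$ of the final Hamiltonian, one in each well, with excitation energy $n\Delta(h_f)+o(1)$. Their overlaps with the final state $\psi_f$ obey
\begin{equation}
\label{cn}
|\langle\Psi_n^\pm|\psi_f\rangle|\to c_n(\Lambda),
\end{equation}
where $c_n$ is determined by Eq.~\eqref{quartic} alone.

The third step evaluates $c_n$. In the spirit of Ref.~\cite{sadhasivam}, but at finite $\Lambda$, we use a solvable model with the same scaling limit. The published Tavis-Cummings solution, continued to boson number $-1/2$, gives $2c_n^2=P_n$ (App.~\ref{E}). By Eq.~\eqref{cn} the lower limit of each probability in Eq.~\eqref{main} is then at least $P_n$. The events are disjoint and $\sum_nP_n=1$, which proves Eq.~\eqref{main}.

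The origin of the difference from Refs.~\cite{dekm,gherardini} is their assumption that the magnetization follows the minimum of the mean-field energy. This minimum moves as $\sqrt{1-h}$. At the KZ scale $1-h\sim\delta^{2/3}$ the wave packet lags behind it by about $\sqrt\Lambda$ times its width, so the lag dominates exactly where the plateau was expected. The scaling variable $\Lambda$ and the conjectured independence of $\alpha$, on the other hand, are confirmed.

Our result concerns the limit $N\to\infty$ at fixed $\Lambda$. It does not cover ramps at fixed $\delta$, the end point $h_f=0$, or open boundaries, and for $\langle Q\rangle$ it gives only the lower bound stated above. Within this scope it has no adjustable parameter. For instance, an anneal of duration proportional to $N$ produces no quantum of heat with probability $(q;q^2)_\infty$. Trapped ions and atoms in multimode cavities, where the interaction range can be tuned \cite{rmp}, are natural settings in which to look for the collapse of data at different $\alpha$ onto Eq.~\eqref{euler}.

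\onecolumngrid
\appendix

\section{Operators with integrable kernels}
\label{A}

Constants $C,c>0$ never depend on $N$. Condition \eqref{J} remains true when $p$ is lowered. We fix $p$ so close to $1$ that $p'=p/(p-1)$ exceeds both $2$ and a numerical constant that arises in App.~\ref{C}, and we set
\begin{equation}
\eta=N^{-1/p'},\qquad \varrho=\eta^{1/3},\qquad \eps_1=\eta^{4/9},\qquad\text{so that}\quad \eps_1^{3/2}=\varrho^2,\quad \eta\ll\eps_1^2,\quad \delta/\eps_1\ll\eta .
\end{equation}
Let $s_i=(\sigma_i^x+i\sigma_i^y)/2$, $\nu_i=s_i^\dagger s_i$, and $D=\sum_i\nu_i$, and let $|0\rangle$ be the state with $D=0$. The auxiliary oscillator $b$ is truncated to $b^\dagger b\le N$. We write $\beta=b/\sqrt N$ and $\cN=D+b^\dagger b$.

A \emph{term} is an operator
\begin{equation}
\label{term}
\Phi=N^{1-\ell}\,(\beta^\dagger)^{j_1}\beta^{j_2}\sum_{i_1,\dots,i_\ell\ \text{distinct}}F(i_1,\dots,i_\ell)\,o^1_{i_1}\cdots o^\ell_{i_\ell},\qquad o^a\in\{s,s^\dagger,\nu\},
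\end{equation}
with a translation-invariant kernel $F$ of norm $\|F\|=(N^{-\ell}\sum|F|^p)^{1/p}$. Put $j=j_1+j_2$. Let $\ell_-$ be the number of sites carrying $s$ or $\nu$, and $\ell_+$ the number carrying $s^\dagger$ or $\nu$. The degree of the term is $g=j+\ell_++\ell_-$.

We write $\cA_r$ for sums of a bounded number of terms of bounded degree with $\|F\|\le C\varrho^{\max(r-g,0)}$. Multiples of the identity are dropped, since they only affect a global phase. Each derivative of a kernel with respect to $h$ may cost a factor $1/\eps_1$. A time derivative therefore gains a factor $O(\eta)$ and maps $\cA_r$ into $\cA_{r+1}$.

\emph{Commutators.} In a product of two terms, group the summands by the number $a$ of shared sites and the number $a'$ of contractions $[\beta,\beta^\dagger]=1/N$. Those with $a=a'=0$ cancel in the commutator. The others have the kernel $N^{1-a-a'}FF'$. For $a\geq1$, the average of $|F|^p$ over the unshared sites is a translation-invariant function of $a$ sites, and hence at most $N^{a-1}\|F\|^p$. It follows that
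\begin{equation}
\|N^{1-a-a'}FF'\|\le\eta^{a+a'-1}\|F\|\,\|F'\|,
\end{equation}
and for $a=0$ this is immediate. When a shared site carries the identity, as in $ss^\dagger=1-\nu$, the kernel is averaged over that site, which does not increase its norm. Each shared site or contraction lowers the degree by at most two. Since $\eta=\varrho^3$,
\begin{equation}
\label{filtration}
[\cA_r,\cA_{r'}]\subset\cA_{r+r'-2},
\end{equation}
and the contributions with $a+a'\ge2$ are $O(\eta)$ and lie in $\cA_{r+r'-1}$. Allowing an averaged site to coincide with another site changes the kernel by at most $CN^{-1+1/p}\|F\|\|F'\|$, which is again of relative size $\eta$. Replacing $[s,s^\dagger]=1-2\nu$ by $1$ omits terms of higher degree. Modulo $\cA_{r+r'-1}$, the commutator can therefore be computed as if the $s_i$ were bosons.

\emph{Operator bounds.} A term changes $\cN$ by a fixed amount, so it suffices to bound it on each eigenspace of $\cN$. We use the occupation basis and put $\xi=(\cN+g)/N$. For a given input configuration, $\ell_-$ of the sites must lie in its occupied set, whose density is at most $\xi$. By translation invariance the first of them costs a factor $\xi$, and by H\"older's inequality each further one costs $\xi^{1/p'}$. The same holds for a given output configuration with $\ell_+$. The norm is at most the geometric mean of the largest column and row sums, so on this eigenspace
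\begin{equation}
\label{schur}
\|\Phi\|\le CN\|F\|\,\xi^{w},\qquad w=\frac j2+\frac12\sum_{\pm:\ \ell_\pm>0}\Big(1+\frac{\ell_\pm-1}{p'}\Big)\ge\frac{g}{2p'} .
\end{equation}
For $g\ge2$ one has $w\ge1$, and for $g\ge3$ one has $w\ge1+1/(2p')$. The only exceptions are terms with $j=0$ that consist solely of $s^\dagger$ or solely of $s$.

For such a term write $\Phi=\sum_is_i^\dagger\Theta_i^\dagger$, with $\|F\|\le C$. Let $f(i-i')$ be the sum of the moduli of the coefficients of those strings in $\Theta_i$ that contain the site $i'$. Then $\sum f\le C$ and $\max f\le C\eta$. We have $\|\Theta_i\psi\|\le\sum_{i'}f(i-i')\|s_{i'}\psi\|$ and $\|[\Theta_i,\Theta_i^\dagger]\|\le2\sum f^2\le C\eta$. The Cauchy-Schwarz inequality gives
\begin{equation}
\label{pure}
|\langle\phi|\Phi|\psi\rangle|\le C\|D^{1/2}\phi\|\,\|(D+N\eta)^{1/2}\psi\| .
\end{equation}

\emph{Conjugation.} We call a family of unit vectors \emph{dilute} if $\|\cN^k\psi\|\le C_k(N\eps_1)^k$ for all $k$. An operator is \emph{negligible} if it maps dilute vectors to vectors of norm $O(N^{-2})$. Fix an integer $M$ with $N\eps_1^{M/(2p')}\le N^{-2}$. By Eq.~\eqref{schur} all of $\cA_M$ is negligible. So are the errors in $[\beta,\beta^\dagger]=1/N$ caused by the truncation, which have polynomially bounded norm and act only where $b^\dagger b\ge N-C$.

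Let $A\in\cA_2$ be anti-Hermitian and $W=\cN+N\eps_1$. Equations \eqref{schur} and \eqref{pure}, with $2\varrho\,\xi^{1/2}\le\varrho^2+\xi$ for $g=1$, show that $\|\Phi W^{-1}\|\le C$ for each term of $A$. Hence $[W^k,A]W^{-k}$ is bounded, and by Gronwall's inequality $e^{\tau A}$ preserves diluteness for $|\tau|\le1$.

For $\Phi\in\cA_r$, solve $\partial_\tau\Phi_\tau=[\Phi_\tau,A]$ for the kernels, discarding degrees $g\ge M$. By Eq.~\eqref{filtration} this is a bounded linear equation in $\cA_r$. By Duhamel's formula, $e^{-A}\Phi e^A-\Phi_1$ is an integral of conjugated elements of $\cA_M$, and thus negligible. In this sense conjugation by $e^A$ maps $\cA_r$ into itself. The same argument applies to $e^{-A}\partial_te^A=\int_0^1e^{-\tau A}\dot Ae^{\tau A}d\tau$.

\emph{Functions of $J$.} Consider the translation-invariant matrix with eigenvalues $f(\lambda_{\bm k})$ for $\bm k\ne\bm 0$ and $f_0$ for $\bm k=\bm 0$, where $f$ is smooth on $[-1,1-\gamma]$. Its entries are
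\begin{equation}
\label{calculus}
f(0)\,\delta_{ii'}+F(i,i')/N,\qquad \|F\|\le C\big(\|f\|_{C^{\lceil p'\rceil}}+|f_0|\big).
\end{equation}
To see this, expand $f$ to order $\lceil p'\rceil-1$. The powers of $J$ obey the bound by Young's inequality. The remainder has a uniformly bounded kernel, because $\sum_{\bm k}|\lambda_{\bm k}|^{p'}\le C$ by Eq.~\eqref{J} and the Hausdorff-Young inequality.

\section{Decoupling of the spin waves}
\label{B}

We work with $\tilde H=H+\Omega\,b^\dagger b$, where $\Omega$ is a large constant. The oscillator starts in its vacuum and has no effect on the heat.

\emph{The quadratic part.} Let $\theta(h)$ vanish for $h\ge1-\eps_1$, equal $\arccos h$ for $h\le1-2\eps_1$, and interpolate smoothly on the scale $\eps_1$. The rotation $U_1=\exp(-\frac i2\theta\sum_i\sigma_i^y)$ gives, with $B=\sin^2\theta+h\cos\theta$,
\begin{align}
U_1^\dagger\tilde HU_1-iU_1^\dagger\dot U_1={}&2BD-\frac{\cos^2\theta}{2}\sum_{i,i'}J_{ii'}\sigma_i^x\sigma_{i'}^x+\Omega\,b^\dagger b\nonumber\\
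&+\sum_i\Big[\sin\theta\,(h-\cos\theta)\sigma_i^x-\frac{\dot\theta}{2}\sigma_i^y\Big]
+\sum_{i,i'}J_{ii'}\big[\sin2\theta\;\nu_i\sigma^x_{i'}-2\sin^2\theta\;\nu_i\nu_{i'}\big].
\end{align}
The second line lies in $\cA_3$, since its linear terms are $O(\eps_1^{3/2})$. Next we conjugate by $e^{A_2}$, where
\begin{equation}
A_2=\frac12\sum_{i\ne i'}\Gamma_{ii'}(s_is_{i'}-s_i^\dagger s_{i'}^\dagger)+\frac\pi2\sum_i(\beta s_i^\dagger-\beta^\dagger s_i)
\end{equation}
and $\Gamma$ has the eigenvalues $\frac14\ln(1-\lambda_{\bm k}\cos^2\theta/B)$ for $\bm k\ne\bm 0$ and $0$ for $\bm k=\bm 0$. By Eq.~\eqref{calculus}, $A_2\in\cA_2$. For bosons the first sum would generate the Bogoliubov transformation of the spin waves, and the second would exchange the uniform mode with $b$. By App.~\ref{A} the new Hamiltonian is therefore, modulo $\cA_3$ and negligible operators,
\begin{equation}
H_2=\sum_{i,i'}\omega_{ii'}s_i^\dagger s_{i'}+H_b,\qquad H_b=\frac N2\big[(B-\cos^2\theta)X^2+BY^2\big].
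\end{equation}
Here $X=\beta+\beta^\dagger$ and $Y=-i(\beta-\beta^\dagger)$, so that $[X,Y]=2i/N$. The matrix $\omega$ has the eigenvalue $\Omega$ at $\bm k=\bm 0$ and $2[B(B-\lambda_{\bm k}\cos^2\theta)]^{1/2}$ otherwise. The frequency $\Delta$ of $H_b$ and a lower bound $\omega_*$ for $\omega$ are given by
\begin{equation}
\Delta^2=4B(B-\cos^2\theta),\qquad \omega_*^2=\Delta^2+4\gamma B\cos^2\theta .
\end{equation}
Outside the interpolation interval, $\Delta$ is the frequency given in the main text. Inside it, $\Delta^2=O(\eps_1)$. Because $h_f>0$, we have $\omega_*\ge|\Delta|+c$ along the whole ramp.

\emph{Higher orders.} A \emph{source} is a term \eqref{term} with $\ell\ge1$ in which every $o^a$ is $s^\dagger$. Only sources move the spins out of $|0\rangle$. To leading order, the commutator with $H_2$ acts on sources with given $(\ell,j)$ as $\mathcal L=\sum_{a=1}^\ell\omega^{(a)}+\mathrm{ad}\,H_b$, where $\omega^{(a)}$ acts on the $a$th argument of the kernel.

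On polynomials of degree $j$ the eigenvalues of $\mathrm{ad}\,H_b$ have modulus at most $j|\Delta|$. Applying Eq.~\eqref{calculus} to $e^{-\tau\omega}$ gives $\|e^{-\tau\mathcal L}\|\le C(1+\tau)^Ce^{-\tau(\ell\omega_*-j|\Delta|)}$. For $\ell=1$ the kernel is constant, and $\omega_*$ may be replaced by $\Omega$. Thus $\mathcal L^{-1}=\int_0^\infty e^{-\tau\mathcal L}d\tau$ is uniformly bounded in three cases:
\begin{enumerate}
\item[(a)] $\ell=1$ and $j<M$, once $\Omega>M\max\omega_*$;
\item[(b)] $\ell\ge2$ and $j\le2$;
\item[(c)] $\ell\ge2$ and $3\le j<M$, provided $|h-1|\le3\eps_0$.
\end{enumerate}
Here $\eps_0$ is independent of $N$. It is chosen so small that $M|\Delta|<\omega_*$ in case (c) and that $h_i$ and $h_f$ lie outside this interval.

Suppose that the Hamiltonian has the form $H_2+Z+V$, where $Z\in\cA_3$ collects the terms kept so far and $V\in\cA_r$ with $r\ge3$. Let $V_s$ consist of the sources in $V$ of types (a) and (b), together with those having $\ell\ge2$, $j\ge3$ multiplied by a smooth cutoff. The cutoff equals $1$ for $|h-1|\le2\eps_0$ and $0$ for $|h-1|\ge3\eps_0$. Put $A_r=-\mathcal L^{-1}V_s-\text{H.c.}$ By Eq.~\eqref{filtration}, conjugation by $e^{A_r}$, including the time derivative, changes the Hamiltonian by $-V_s-V_s^\dagger$ modulo $\cA_{r+1}$.

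In the same step we remove the terms with $\ell=0$, $j=1$, multiplied by a cutoff that equals $0$ for $|h-1|\le\eps_0$ and $1$ for $|h-1|\ge2\eps_0$. This is possible because $\mathrm{ad}\,H_b$ has the eigenvalues $\pm\Delta$ on them. The rest of $V$ is added to $Z$. After the step $r=M-1$ we have, up to negligible operators,
\begin{equation}
\label{normal}
U^\dagger\tilde HU-iU^\dagger\dot U=H'=H_2+Z,\qquad Z\in\cA_3,\qquad U=U_1e^{A_2}e^{A_3}\cdots e^{A_{M-1}} .
\end{equation}
For $|h-1|\le2\eps_0$, $Z$ has no sources. Elsewhere its sources have $\ell\ge2$ and $j\ge3$, and it has no term of degree one.

Since $\max|F|\le N^{(\ell-1)/p}\|F\|$ and $p\le2$, the spin part of a source maps $|0\rangle$ to a vector of norm at most $CN^{1/2}\eta^{\ell-1}$. Let $f$ be an oscillator state in which the moments of $b^\dagger b$ are bounded independently of $N$. On $f\otimes|0\rangle$ the surviving sources then have norm $O(N^{1/2}\eta N^{-3/2})=O(\eta/N)$.

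Write $\langle0|H'|0\rangle=N\hat E$, where $\hat E$ is the Weyl quantization of a real polynomial $E(X,Y;h)$. Let $f(t)$ be dilute, with bounded moments of $b^\dagger b$ wherever $|h-1|\ge2\eps_0$. Duhamel's formula shows that $U(f\otimes|0\rangle)$ follows the exact evolution, up to a phase, with a norm error of at most
\begin{equation}
\label{duhamel}
\int\|(i\partial_t-N\hat E)f\|\,dt+O(\eta).
\end{equation}

\emph{The effective energy.} To each term we assign a classical symbol. We replace the kernel by its mean, each $o^a$ by its expectation for a unit Bloch vector $\bm v$, and $\beta$ by a number, and we divide by $N$. The contributions with $a+a'=1$ to a commutator reproduce the Poisson bracket of the symbols. All other contributions, and all time derivatives, are $O(\eta)$. The symbol of $H'$ is therefore
\begin{equation}
\label{symbol}
\big(-\tfrac12v_x^2-hv_z+\Omega|\beta|^2\big)\circ\varphi_h+O(\eta),
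\end{equation}
where $\varphi_h$ is the rotation by $\theta$ composed with the classical flows of the $A_r$. This holds, with four derivatives, within a distance $O(\sqrt{\eps_1})$ of the origin $\bm v=\hat{\bm z}$, $\beta=0$, where the discarded part of $\cA_M$ is smaller than $\eta$. The map $\varphi_h$ and its inverse have bounded derivatives, and the flows move the origin by $O(\varrho^2)$. Up to $O(1/N)$, $E$ is the restriction of this symbol to $\bm v=\hat{\bm z}$. We need two consequences.

(E1) Let $h\ge1-\eps_1$, so that $\theta=0$. All kernels then have bounded $h$ derivatives, and every generator commutes with $(-1)^{\cN}$. Hence $E$ is even under $(X,Y)\to(-X,-Y)$. At $\delta=0$ every step is real, so the part of $E$ odd in $Y$ is $O(1/N)$. Since there are no linear terms, the terms of degree two in $Z$ and in $A_{r\ge3}$ arise only from the $O(\eta)$ corrections. Thus
\begin{equation}
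\label{landau}
E=\frac{h-1+O(\eta)}{2}X^2+\frac{h+O(\eta)}{2}Y^2+O(N^{-1})XY+\frac{1+O(\eta+|h-1|)}{8}X^4+\dots,
\end{equation}
where the errors in the quadratic coefficients may be differentiated in $h$. The quartic coefficient follows from Eq.~\eqref{symbol} at $h=1$. The map $\varphi_1$ is odd, and its linear part is the exchange of the two modes up to $O(\eta)$. On the line $Y=0$ it gives $v_x=X+O(X^3)$ and $v_y,\beta=O(X^3)$, while $-v_x^2/2-v_z=-1+v_y^2/2+v_x^4/8+\dots$. We define $h_c=1+O(\eta)$ as the zero of the coefficient of $X^2$.

(E2) Let $h\le1-\eps_1$. The function in parentheses in Eq.~\eqref{symbol} has a minimum at $\bm v=(\sqrt{1-h^2},0,h)$, $\beta=0$, with Hessian at least $c\eps_1$. Its preimage lies within $O(\sqrt{\eps_1})$ of the origin. Because $\eta\ll\eps_1^2$, the symbol of $H'$ has a nearby minimum with the same properties. This minimum lies on the plane $\bm v=\hat{\bm z}$: the gradient in $\bm v$ vanishes on that plane, as there are no sources with $\ell=1$, and the Hessian in $\bm v$ is uniformly positive. Hence $E$ has a nondegenerate local minimum, which continues the well at $X>0$ of Eq.~\eqref{landau}. For $h\le1-2\eps_0$ it lies within $O(1/N)$ of the origin, since the linear terms were removed.

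\section{The slow quench of the collective mode}
\label{C}

\emph{Outside the critical window.} We use semiclassical wave packets \cite{hagedorn}. Let $T(t)$ be the displacement and linear canonical transformation that centers and diagonalizes the minimum of $E$, with frequency $\varpi$ and annihilation operator $a$. Taylor expansion gives, up to a real constant,
\begin{equation}
T^\dagger N\hat ET-iT^\dagger\dot T=\varpi\,(a^\dagger a+V_1+V_2+V_3).
\end{equation}
Here $V_1$ contains the cubic terms and the linear term due to the motion of the minimum. The operator $V_2$ contains the quartic terms and the quadratic term due to the change of the Hessian, and $V_3$ is the rest.

Suppose that, on each Hermite function, $V_k=O(\mu^k)$ for $k=1,2,3$ and $\dot V_k=O(\varpi\mu^{k+2})$ for $k=1,2$. Let $|n\rangle+\chi_1+\chi_2$ be the eigenvector of $a^\dagger a+V_1+V_2$ in second-order perturbation theory. It is a finite combination of Hermite functions, its eigenvalue equation holds up to $O(\mu^3)$, and its time derivative is $O(\varpi\mu^3)$. With the corresponding dynamical phase $\vartheta_n$,
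\begin{equation}
\label{packet}
f_n=e^{-i\vartheta_n}T(|n\rangle+\chi_1+\chi_2)=e^{-i\vartheta_n}T|n\rangle+O(\mu),\qquad \|(i\partial_t-N\hat E)f_n\|\le C_n\varpi\mu^3 .
\end{equation}

We check the assumptions first for $h\ge1-\eps_1$. Put $\eps=|h-h_c|$, $X=\sqrt\eps\,x'$, and $Y=\eps y'$. By (E1), $E/\eps^2$ is a polynomial in $x',y'$ whose coefficients are bounded, together with their derivatives $(\eps\partial_\eps)^k$. For small $\eps$ it is close to $y'^2/2\pm x'^2/2+x'^4/8$, and its minima are uniformly nondegenerate. Moreover,
\begin{equation}
[x',y']=2i\mu^2,\qquad \mu=(N\eps^{3/2})^{-1/2},\qquad c\sqrt\eps\le\varpi\le C\sqrt\eps,\qquad |\dot\eps|/\eps=\Lambda\sqrt\eps\,\mu^2 .
\end{equation}
The assumptions thus hold with this $\mu$. For $\eps\ge u_0N^{-2/3}$ we have $\mu\le u_0^{-3/4}$ and
\begin{equation}
\int\varpi\mu^3dt\le CN^{-1/2}\int_{u_0N^{-2/3}}^\infty\eps^{-7/4}d\eps=O(u_0^{-3/4}).
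\end{equation}

For $h\le1-\eps_1$ we use (E2). Each inverse Hessian and each $h$ derivative costs at most $C/\eps_1$, and only a fixed number of them enters the assumptions. They therefore hold with $\mu=N^{-1/2}\eps_1^{-C_0}$, where $C_0$ is a numerical constant. The integrated error is $O(N^{-1/2}\eps_1^{-3C_0})$, which vanishes if $p'>8C_0/3$. This is the condition on $p$ announced in App.~\ref{A}.

All these packets are dilute, and they have bounded moments of $b^\dagger b$ for $|h-1|\ge2\eps_0$. Their tails beyond $b^\dagger b=N$ are smaller than any power of $N$. Equation \eqref{duhamel} therefore applies to them.

\emph{Inside the window.} Put $X=N^{-1/3}x$, $Y=-2iN^{-2/3}\partial_x$, and $h=h_c-N^{-2/3}u$, so that $\partial_t=\Lambda N^{-1/3}\partial_u$. By Eq.~\eqref{landau}, $N^{4/3}\hat E-K(u)$ is a polynomial in $x$ and $\partial_x$ whose coefficients tend to zero uniformly for $|u|\le u_0$. The propagator $\mathcal U$ of Eq.~\eqref{quartic} preserves Schwartz functions, by Gronwall's inequality for $\|(K(0)+1)^kf\|$. Any Schwartz solution of Eq.~\eqref{quartic} is thus dilute and makes the error \eqref{duhamel} vanish as $N\to\infty$. At $u=\pm u_0$ the functions $T|n\rangle$ converge, up to phases, to the harmonic eigenfunctions $\phi_n(u)$ in the corresponding well of $K(u)$.

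\emph{Matching.} Let $\Psi_n^+=U(T|n\rangle\otimes|0\rangle)$ at $h_f$. We show in App.~\ref{D} that the initial state equals $U(f_0\otimes|0\rangle)$ up to a phase and $o(1)$. We propagate it forward to $u=u_0$ and propagate $\Psi_n^+$ backward to the same time. Unitarity gives
\begin{equation}
\label{match}
|\langle\Psi_n^+|\psi_f\rangle|=\big|\langle\phi_n(u_0)|\,\mathcal U(u_0,-u_0)\,|\phi_0(-u_0)\rangle\big|+O(u_0^{-3/4})+o(1),
\end{equation}
where $o(1)$ refers to $N\to\infty$ at fixed $u_0$. The left side does not depend on $u_0$, and the first term on the right does not depend on $N$. Both therefore converge to the same number $c_n(\Lambda)$.

The parity $(-1)^{\cN}$ commutes with $\tilde H$, and the initial ground state is even by the Perron-Frobenius theorem. Hence $\Psi_n^-=(-1)^{\cN}\Psi_n^+$ has the same overlap with $\psi_f$. The two vectors are asymptotically orthogonal, because the mirror-image packets at $u_0$ become orthogonal as $u_0\to\infty$. This proves Eq.~\eqref{cn}.

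\section{The end points of the ramp}
\label{D}

Let $h=h_i$ or $h=h_f$. Let $\tilde b$ be the annihilation operator that diagonalizes $H_b$, and put $\tilde\cN=D+\tilde b^\dagger\tilde b$, so that $\cN+1\le C(\tilde\cN+1)$. Here $T|n\rangle$ is the $n$th eigenfunction of $H_b$ up to $o(1)$.

At these fields $Z$ contains neither terms of degree one nor the exceptional terms listed after Eq.~\eqref{schur}. Each of its terms thus has either $w\ge1$ and $\|F\|=O(\varrho)$, or $w\ge1+1/(2p')$. On dilute vectors $Z$ is therefore bounded by $o(1)(\cN+1)$. The operator $U^\dagger\dot U$ is $\delta$ times an element of $\cA_1$, up to a negligible operator, and so it is $o(1)$ on dilute vectors. We now restore the additive constant, which we call $E_*$. Equation \eqref{normal} then has two consequences. First, $U(T|n\rangle\otimes|0\rangle)$ solves the eigenvalue equation of $\tilde H$ with eigenvalue $E_*+n\Delta$ up to $o(1)$ in norm. Second,
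\begin{equation}
\label{lower}
\langle U^\dagger\tilde HU\rangle\ge E_*+c\langle\tilde\cN\rangle-o(1)\qquad\text{on dilute vectors}.
\end{equation}
In particular the ground-state energy obeys $E_0\le E_*+o(1)$. To apply Eq.~\eqref{lower} we need a dilute vector with energy close to $E_0$.

At $h_i$ let $\psi$ be the ground state. At $h_f$ multiply the ground state by a smooth function of $m_x=N^{-1}\sum_i\sigma_i^x$ that equals $1$ for $m_x\ge0$ and $0$ for $m_x\le-\frac12\sin\theta$, and normalize. We use the identity $H=\sum_a\chi_aH\chi_a+\frac12\sum_a[\chi_a,[\chi_a,H]]$, valid for $\sum_a\chi_a^2=1$. Together with $H\ge E_0$ and parity, it shows that $\psi$ has energy $E_0+O(1/N)$.

We reduce the energy of $\psi$ to that of product states by conditioning on a weak measurement, an idea taken from Refs.~\cite{brandao,eldan}. Measure each $\sigma_i^x$ with independent Gaussian noise of variance $1/\zeta$, where $\zeta=N^{-1/(p'+2)}\ll\eps_1$. On average this leaves the statistics of the $\sigma_i^x$ unchanged and multiplies $\langle\sigma_i^z\rangle$ by $e^{-\zeta/2}$.

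Let $\bm v_i$ be the Bloch vectors and $\Sigma$ the covariance matrix of the $\sigma_i^x$, both conditioned on the outcome. The readout estimates the spins with error covariance $1/\zeta$, so the average of $\Sigma$ is at most $1/\zeta$ as a matrix. Also $\mathrm{tr}\,\Sigma\le N$, and at most $C\zeta^{-p'}$ eigenvalues of $J$ exceed $\zeta$ in modulus. The average of $|\mathrm{tr}\,J\Sigma|$ is thus at most $N\zeta+C\zeta^{-p'-1}=O(N\zeta)$. Up to $O(N\zeta)$, the energy of $\psi$ is the average of
\begin{equation}
\label{classical}
-\frac12\sum_{i,i'}J_{ii'}v_i^xv_{i'}^x-h\sum_iv_i^z\ \ge\ \sum_i\Big[e(\bm v_i)+\frac\gamma2(v_i^x-\bar v^x)^2\Big],\qquad e(\bm v)=-\tfrac12(v^x)^2-hv^z,
\end{equation}
where $\bar v^x$ is the spatial mean.

On the unit ball, $e$ attains its minimum $e_0$ only at $\bm n_\pm=(\pm\sin\theta,0,\cos\theta)$, and $e-e_0\ge c\min_\pm(1-\bm v\cdot\bm n_\pm)$. For $h>1$ this follows from $e-e_0\ge(h-1)(1-v^z)$. For $h<1$ it follows from $2(e-e_0)=1-(v^x)^2-(v^z)^2+(v^z-h)^2$. At $h_f$ we have $\bar v^x\ge-\frac12\sin\theta$, so every site with $v_i^x<-\frac34\sin\theta$ contributes at least a positive constant through the second summand. In both cases the right side of Eq.~\eqref{classical} is at least $Ne_0+c\sum_i(1-\bm v_i\cdot\bm n_+)$. Since $E_0\le Ne_0$, we conclude that $\langle D\rangle=O(N\zeta)$ in the state $U_1^\dagger\psi$.

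Now cut this state off smoothly at $D\sim N\eps_1$. The state changes by $o(1)$ in norm. By the same localization identity its energy remains within $O(N/(N\eps_1)^2)=o(1)$ of $E_0$. The result, tensored with the vacuum of $b$, is dilute, and it stays dilute under the $e^{-A_r}$. Equation \eqref{lower} then gives $E_0=E_*+o(1)$ and $\langle\tilde\cN\rangle=o(1)$.

At $h_i$ this identifies the ground state with $U(f_0\otimes|0\rangle)$, up to a phase and $o(1)$. At $h_f$ it shows that the $\Psi_n^\pm$ are approximate eigenvectors with eigenvalue $E_0+n\Delta$.

\section{Exact transition probabilities}
\label{E}

Consider the $(R+1)$-level Hamiltonian with matrix elements
\begin{equation}
\label{tc}
\langle m|H_{\rm TC}|m\rangle=(4h-2)\,m,\qquad
\langle m+1|H_{\rm TC}|m\rangle=-G\sqrt{(R-m)(m+1)(m+1+N_B)},
\end{equation}
where $m=0,\dots,R$ and $h=1-\delta t$. For integer $N_B\ge0$ this is the driven Tavis-Cummings model with spin $R/2$. Its solution was found in Refs.~\cite{sinitsynli,sun} and derived from integrability in Ref.~\cite{integrable}. The probability to go from $m=0$ at $t=-\infty$ to $m=R-n$ at $t=+\infty$ is \cite{sun}
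\begin{equation}
\label{tcsol}
P_n^{\rm TC}=\frac{(y;y)_R}{(y;y)_n(y;y)_{R-n}}\;y^{(N_B+1)n}\,(y^{N_B+1};y)_{R-n},\qquad y=e^{-2\pi G^2/(4\delta)} .
\end{equation}

\emph{Continuation in $N_B$.} The slopes in Eq.~\eqref{tc} are distinct. The scattering matrix $S$ is therefore a product of Stokes matrices and diagonal factors, which are entire functions of the couplings \cite{sibuya}. The probability $S_{m0}(S^{-1})_{0m}$ is invariant under diagonal similarity transformations. It is thus an entire function of the products of opposite off-diagonal elements, and hence of $(G^2,G^2N_B)$. So is the right side of Eq.~\eqref{tcsol}. The two functions agree on infinitely many lines through the origin, so all their homogeneous Taylor components agree. Equation \eqref{tcsol} therefore holds for every real $N_B>-1$.

\emph{The scaling limit.} We choose $N_B=-1/2$, $G^2=1/R$, and $N=8R$, which gives $y=q^2$. Identify $|m\rangle$ with the Fock state $|2m\rangle$ of $b$, for which $\frac12\langle2m+2|(b^\dagger)^2|2m\rangle=\sqrt{(m+1)(m+1/2)}$. Away from $m=R$, $H_{\rm TC}$ is then the even sector of $N\hat E$, with the smooth symbol
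\begin{equation}
E=\frac{2h-1}{4}(X^2+Y^2)-\frac14\sqrt{1-X^2-Y^2}\,(X^2-Y^2)+O(1/N).
\end{equation}
This has the form \eqref{landau}. For $h<1$ its minima are nondegenerate and lie at $Y=0$, $X^2=1-\kappa^2$, where $\kappa\in(0,1)$ solves $3\kappa^2-2(2h-1)\kappa=1$. The argument of App.~\ref{C} applies between $h=2$ and $h=0$, with $V_3$ now a Taylor remainder. The normalized even combination of the two $n$th packets is reached with an amplitude whose modulus tends to $\sqrt2\,c_n$.

\emph{The rest of the sweep.} For $h\le0$ we regard $R-m$ as the occupation number of an oscillator with amplitude $\sqrt R\,z$. The leading symbol is $R[(2-4h)|z|^2-2(1-|z|^2)\,\mathrm{Re}\,z]$, which has a nondegenerate minimum at $z=\kappa$.

The two descriptions match at $h=0$. For an oscillator displaced by order $\sqrt N$, the fluctuation of the occupation number is to leading order a multiple of one quadrature. In either description the amplitudes of the $n$th packet therefore approach the $n$th Hermite function of $[m-R(1-\kappa^2)]/\sqrt N$. Their widths agree, because both are fixed by the quadratic expansion of Eq.~\eqref{tc} in $m$ and its conjugate angle.

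For large $|h|$, on both sides, $\varpi$ grows as $|h|$ while the anharmonic part of the symbol stays bounded. We include the Taylor terms up to degree ten in $V_2$. Then $V_1=O(N^{-1/2}/|h|)$ and $V_2=O(N^{-1}/|h|)$, and the residual in Eq.~\eqref{packet} is $O(N^{-3/2}/|h|+N^{-9/2})$. Its time integral up to $|h|=N^2$ is $O(N^{-1/2}\ln N)$.

At $h=N^2$ and $h=-N^2$ the packets equal $|m=0\rangle$ and $|m=R-n\rangle$, respectively, up to phases and $o(1)$. Beyond these points all gaps exceed $|h|$, and the off-diagonal part of $H_{\rm TC}$ has norm $O(N)$. The eigenprojections then differ from the basis projections by $O(N/|h|)$, with $k$th derivatives $O(N/|h|^{k+1})$. The total variation of each is $O(1/N)$, so its population changes by $o(1)$ during the remaining evolution.

Altogether $P_n^{\rm TC}\to2c_n^2$ as $R\to\infty$. Taking this limit in Eq.~\eqref{tcsol}, with $y=q^2$ and $N_B=-1/2$, gives
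\begin{equation}
2c_n^2=(q;q^2)_\infty\frac{q^n}{(q^2;q^2)_n}=P_n ,
\end{equation}
which completes the proof of Eqs.~\eqref{main} and \eqref{euler}.

\twocolumngrid

\end{document}
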